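\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Torsion packets in Kummer towers]{Torsion packets and N\'eron--Tate heights in Kummer towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the explicit Manin--Mumford problem for all but finitely many layers of an arbitrary Kummer tower of curves over $\Qbar$. More precisely, let $h$ be a function of degree $d$ on a curve $C$ which is not a power, and let $C_n$ be the cover $y^n=h$. First, we show that the normalized N\'eron--Tate height of a divisor in a fibre of $y$, measured in the new part of the Jacobian of $C_n$, grows like an explicit multiple of $\log n$. The lower bound depends on $(C,h)$ only through $d$; in particular it is independent of the genus. We deduce that for $n\geq\exp(cd^3)$ and every complex pair $(C,h)$, the points of a non-cuspidal fibre of $y$ satisfy only the obvious linear relation. Second, for a fixed pair over $\Qbar$ and $n$ large, we show that every non-trivial torsion packet of $C_n$ consists of zeros, poles and totally ramified points of $y$.
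\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Suppose that $X$ is a smooth projective curve of genus at least $2$ in characteristic zero. Two points of $X$ lie in the same \textit{torsion packet} if their difference has finite order in the Jacobian. Raynaud \cite{raynaud} proved the Manin--Mumford conjecture, which says that every packet is finite. The \textit{explicit Manin--Mumford problem} asks for the packets themselves; see the survey \cite{tzermias}.

This problem has been studied extensively for cyclic covers $y^n=h$. In \cite{coleman86,coleman89}, Coleman treats Fermat curves and their quotients by $p$-adic integration. The packet containing the cusps was determined by Coleman, Tamagawa and Tzermias \cite{ctt} for Fermat curves, and by Grant and Shaulis \cite{grantshaulis} for their hyperelliptic quotients of prime exponent. Arul \cite{arul} did the same for $y^n=x^d+1$ with $\gcd(n,d)=1$. He deduced the answer for the \textit{generic} superelliptic curve, extending a theorem of Poonen and Stoll \cite{poonenstoll}. In the opposite direction, Gross and Rohrlich \cite{grossrohrlich} produced points of infinite order on Fermat Jacobians.

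The special curves in these works have complex multiplication, and a statement about a generic curve gives no information on any particular curve over $\Qbar$. For arbitrary superelliptic curves, Bekker and Zarhin \cite{bekkerzarhin} have studied the torsion points of small order. For arbitrary curves, the size of a packet is bounded in terms of the genus \cite{kuhne}, and the relative Manin--Mumford theorem of Gao and Habegger \cite{gaohabegger} gives conditions under which the torsion locus in a family is not Zariski dense. Neither result locates the torsion points.

In this paper we treat the tower of covers $C_n:y^n=h$ attached to any curve $C$ and any function $h$ of degree $d\ge2$ which is not a power. Call a point of $C_n$ \textit{special} if it is a zero or a pole of $y$, or if $y$ is totally ramified there. Our results are as follows.
\begin{itemize}
\item Over $\Qbar$, a divisor $Z$ of degree zero in a fibre of $h$ has normalized height $\|Z\|^2\log n+O((\log\log n)^2)$ in the new part of the Jacobian of $C_n$. The lower bound is uniform in $C$, $h$ and $Z$ (Theorem~\ref{thm:growth}).
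\item Let $n\geq n_0(d)=\lceil\exp(cd^3)\rceil$, where $c$ is an effective absolute constant. For \textit{every} pair $(C,h)$ of degree $d$ in characteristic zero, of any genus, the points of a fibre of $y$ other than $y=0,\infty$ satisfy only the obvious relation in the new part (Theorem~\ref{thm:fibre}).
\item For the same $n$, a point is torsion in the new part if and only if it is special. Hence the packet of a special point contains only special points, and each non-special point gives a Mordell--Weil rank of at least $n-O_d(1)$ (Corollary~\ref{cor:special}).
\item If $(C,h)$ is defined over $\Qbar$, then for all but finitely many $n$, \textit{every} torsion packet of $C_n$ with more than one element consists of special points (Theorem~\ref{thm:packets}).
\end{itemize}

\subsection{Notation}\label{sec:notation}
Let $C$ be a smooth projective connected curve over an algebraically closed field $F$ of characteristic zero, and let $h\in F(C)$ have degree $d\geq2$. We always assume the following.
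\begin{itemize}
\item[\textbf{(prim)}] The function $h$ is not an $\ell$-th power in $F(C)$ for any prime $\ell$.
\end{itemize}
For $n\ge1$, the equation $y^n=h$ then defines a smooth projective connected curve $C_n$, with a map $\pi:C_n\to C$ of degree $n$. The function $y$ has degree $d$, and $\mu_n$ acts on $C_n$ by $y\circ\zeta=\zeta y$. The zeros and poles of $y$ are the \textit{cusps}, and $\pi$ is \'etale away from them.

Let $J_n$ be the Jacobian of $C_n$. For $P\in C_n(F)$, we write $[P]\in J_n(F)\otimes\QQ$ for the class of $P-\frac1d y^*(\infty)$, and we extend this notation linearly. Then $[\zeta P]=\zeta[P]$, and every fibre of $y$ has class zero.

For a character $\chi$ of $\mu_n$, let $e_\chi$ be its idempotent. Let $e_n\in\QQ[\mu_n]$ be the sum of the $e_\chi$ over faithful $\chi$; it cuts out the \textit{new part} of $J_n$. If $\zeta\neq1$, then $1-\zeta$ is invertible on the image of $e_n$, so
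\begin{equation}\label{eq:kill}
e_n\text{ kills every vector fixed by some }\zeta\neq1.
\end{equation}
There are at most $d$ zeros and $d$ poles of $y$. Hence, if $n>d$, every cusp has a non-trivial stabilizer, and $e_n[P]=0$ for every special point $P$.

Outside \S\ref{sec:packets}, implied constants are absolute and effective unless we say otherwise.

\subsection{Sketch of proofs}

In Section~\ref{sec:local} we split each local N\'eron pairing into three terms. The first is non-negative and measures collisions between the points of a fibre. The second is an energy, and it enters with a negative sign. The third comes from the projective line and contributes $\log n$. In the new part the energy vanishes at all finite places, so everything depends on bounding it at infinity.

We do this in Section~\ref{sec:energy}. The curve may be arbitrarily degenerate at a given place, so no purely local bound is sufficient. Instead, we bound the energy of the $n$-th layer, essentially logarithmically, by the energies of the first $d$ layers. These are controlled by the collision term, because heights on those layers are non-negative. Section~\ref{sec:growth} combines the estimates. In Section~\ref{sec:packets} we show that points with different images in $C$ are nearly orthogonal.

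Combining the arithmetic Hodge index theorem with Green functions of subdomains is an idea of Bost \cite{bost} and Bost--Chambert-Loir \cite{bcl}. The use of potential theory on reduction graphs to bound heights from below goes back to Zhang \cite{zhang}.

\section{Local heights}\label{sec:local}

Until \S\ref{sec:relations} we take $F=\Qbar$. Let $K$ be a number field over which all the curves, points and roots of unity under consideration are defined. For each place $v$, let $|\cdot|=|\cdot|_v$ extend the usual absolute value of $\QQ_v$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$.

\subsection{Potentials and the N\'eron--Tate pairing}

Let $X/K$ be a smooth projective geometrically connected curve. Let $X_v$ be the associated Riemann surface if $v\mid\infty$, and the Berkovich curve over $\CC_v$ otherwise. We use potential theory on $X_v$. For finite $v$ we refer to \cite{thuillier}; all our functions then factor through a finite metric graph, on which they are piecewise affine.

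The Laplacian is normalized by $\Delta(-\log|f|)=\delta_{\operatorname{div}f}$. It commutes with pullback and trace along finite maps. A \textit{potential} of a measure $\rho$ of total mass zero is a function $f_\rho$ with $\Delta f_\rho=\rho$; it is unique up to a constant. On measures of mass zero with continuous potential, the \textit{energy}
\[
I(\rho,\rho')=\int f_\rho\dd\bar\rho',\qquad I(\rho)=I(\rho,\rho),
\]
is a positive semi-definite Hermitian form, invariant under automorphisms. If $v\mid\infty$, then
\begin{equation}\label{eq:dirichlet}
I(\rho)=\frac1{2\pi}\int_{X_v}|\nabla f_\rho|^2
\quad\text{and}\quad
\Big|\int f\dd\rho\Big|^2\leq \frac{I(\rho)}{2\pi}\int_{X_v}|\nabla f|^2 .
\end{equation}
Since points have capacity zero, we may take for $f$ any bounded function which is locally Lipschitz outside a finite set disjoint from the support of $\rho$.

Let $\langle\,,\rangle$ be the N\'eron--Tate pairing on the Jacobian of $X$. It is positive definite modulo torsion, and invariant under automorphisms of $X$. If $A$ and $B$ are divisors of degree zero with disjoint supports, then $f_{\delta_A}(B)$ is N\'eron's local symbol at $v$. The theorem of N\'eron, Faltings and Hriljac \cite{neron,faltings,hriljac} states that
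\begin{equation}\label{eq:neron}
\langle A,B\rangle=-\sum_v n_v\,f_{\delta_A,v}(B).
\end{equation}

\subsection{Decomposition along a disc}

Let $m\geq1$, let $P\in C_m$ be a point which is not a cusp, and put $t=y/y(P)$. We define a disc $D$ in the $t$-line, and its Green function $g$ with pole at $1$, by
\[
\begin{array}{lll}
D=\{|t-1|<1\},& g=-\log|t-1|&\text{if }v\nmid\infty,\\[2pt]
D=\{e^{w/m}:|w|<r_v\},& g=\log(r_v/|w|)&\text{if }v\mid\infty.
\end{array}
\]
We extend $g$ by zero. Here $r_v\in[\frac12,1]$ is chosen so that $h/h(\pi P)$ has no critical value $e^w$ with $|w|=r_v$. We let $r_v$ depend only on $v$ and $h(\pi P)$, not on $m$, and we keep it when $K$ is enlarged.

We have $\Delta g=\delta_1-\nu$, where $\nu$ is the Dirac mass at the Gauss point if $v\nmid\infty$, and the uniform probability measure on $|w|=r_v$ if $v\mid\infty$. Put
\[
b(t)=-\log|t-1|-g(t),\qquad\text{so that}\quad\Delta b=\nu-\delta_\infty .
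\]
If $v\nmid\infty$, then $b(t)=-\log^+|t|$. If $v\mid\infty$, then $b(t)=-\int\log|t-t'|\dd\nu(t')$ and $b(1)=\log(m/r_v)$.

Let $g_P$ be the Green function of $U=t^{-1}(D)$ with pole at $P$, extended by zero outside the component of $P$. Then $\Delta g_P=\delta_P-\nu_P$ for a probability measure $\nu_P$ on $t^{-1}(\partial D)$. Write $t^*(1)=\sum k_iP_i$. By uniqueness of Green functions,
\begin{equation}\label{eq:trace}
t_*g_P=g,\qquad\sum k_ig_{P_i}=g\circ t,\qquad t_*\nu_P=\nu,\qquad\sum k_i\nu_{P_i}=t^*\nu .
\end{equation}
In particular $0\leq g_P\leq g\circ t$. The preimage under $t\mapsto t^m$ of the disc of level $1$ is the union of the discs $\zeta D$. So for the same reason,
\begin{equation}\label{eq:distribution}
g_{\pi P}\circ\pi=\sum_{\zeta\in\mu_m}g_P\circ\zeta .
\end{equation}

The measure $\sigma_P=\nu_P-\frac1dt^*\nu$ satisfies $t_*\sigma_P=0$, so it has a unique potential $u_P$ with $t_*u_P=0$. If $v\mid\infty$, then $\partial U$ is a smooth real analytic curve on which $\sigma_P$ has a smooth density, so $u_P$ is Lipschitz.

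Let $f$ be a continuous potential of a measure $\rho$, with $y_*f=0$. For any $Q$ which is not a cusp, Green's formula $\int f\,\Delta g_Q=\int g_Q\,\Delta f$ reads
\begin{equation}\label{eq:green}
f(Q)=I(\rho,\sigma_Q)+\int g_Q\dd\rho .
\end{equation}

\begin{lemma}\label{lem:decomp}
If $P\neq Q$ are points of $C_m$ which are not cusps, then
\[
\langle[P],[Q]\rangle=-\sum_vn_v\Big(g_P(Q)+u_P(Q)+\tfrac1d\,b(t(Q))\Big).
\]
If moreover $t(Q)\in\mu_m$, then $u_P(Q)=I(\sigma_P,\sigma_Q)$.
\end{lemma}
\begin{proof}
The function $G=g_P+u_P+\frac1d b\circ t$ is a potential of $P-\frac1dy^*(\infty)$. Its trace is $g+b=-\log|t-1|$, which vanishes at $t=0$. Apply \eqref{eq:neron} with $B=Q-\frac1dy^*(0)$. The last assertion follows from \eqref{eq:green}, because $g_Q$ then vanishes on $t^{-1}(\partial D)$.
\end{proof}

\subsection{Divisors in a fibre}

Let $z\neq0,\infty$ and write $h^*(z)=\sum k_iP_i$ with distinct $P_i$. A \textit{fibral divisor} is a divisor $Z=\sum a_iP_i$ with $a_i\in\RR$ and $\sum a_i=0$. We put
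\[
\|Z\|^2=\sum_i\frac{a_i^2}{k_i},\qquad
c_{ij}=k_ik_j\Big(\frac{a_i}{k_i}-\frac{a_j}{k_j}\Big)^2\geq0 .
\]
Expanding the square gives
\begin{equation}\label{eq:laplace}
\sum_{i<j}c_{ij}=d\|Z\|^2
\qquad\text{and}\qquad
\sum_{i,j}a_ia_jx_{ij}=-\sum_{i<j}c_{ij}x_{ij}
\end{equation}
for every symmetric matrix $(x_{ij})$ such that $\sum_jk_jx_{ij}=0$ for all $i$.

A choice of $m$-th root of $z$ identifies $h^*(z)$ with a fibre of $y$ on $C_m$. We keep the notation $P_i$ for the lifted points and write $Z_m$ for the lift of $Z$. On $C_m$, define
\[
\sigma_Z=\sum a_i\sigma_{P_i}=\sum a_i\nu_{P_i},\qquad
I_{m,v}=I(\sigma_Z),\qquad
\Lambda_m(Z)=\sum_vn_v\sum_{i<j}c_{ij}\,g_{P_i}(P_j).
\]
We have $\Lambda_m(Z)\geq0$. The local terms of $\Lambda_m(Z)$ and the $I_{m,v}$ vanish whenever $C_m$ and $t$ have good reduction and the $P_i$ remain distinct, hence for almost all $v$. None of these numbers depends on the chosen root.

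\begin{lemma}\label{lem:levels}
For all $m\geq 1$ we have $\Lambda_m(Z)\leq\Lambda_1(Z)\leq\Lambda_m(Z)+d\|Z\|^2\log m$.
\end{lemma}
\begin{proof}
Evaluate \eqref{eq:distribution} for $P_i$ at $P_j$. A term with $\zeta\neq1$ lies between $0$ and $g(\zeta)$. The sum $\sum_{\zeta\neq1}g(\zeta)$ equals $0$ if $v\mid\infty$, and $-\log|m|_v$ otherwise. Now sum over $v$ and use \eqref{eq:laplace}.
\end{proof}

\begin{lemma}\label{lem:hodge}
For all $m\geq1$ we have
\[
\langle[Z_m],[Z_m]\rangle+\sum_vn_vI_{m,v}\leq\Lambda_m(Z)+\|Z\|^2\log(2m),
\]
and every term on the left is non-negative.
\end{lemma}
\begin{proof}
Since $\sum k_j[P_j]=0$ and $\sum k_j\sigma_{P_j}=0$, we may apply \eqref{eq:laplace} to both matrices $\langle[P_i],[P_j]\rangle$ and $I(\sigma_{P_i},\sigma_{P_j})$. Lemma~\ref{lem:decomp} then gives
\[
\langle[Z_m],[Z_m]\rangle=\Lambda_m(Z)-\sum_vn_vI_{m,v}+\|Z\|^2\sum_{v\mid\infty}n_v\log(m/r_v).\qedhere
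\]
\end{proof}

We define the \textit{normalized height} of $Z$ at level $n$ by
\[
\cH_n(Z)=\frac n{\varphi(n)}\,\langle e_n[Z_n],e_n[Z_n]\rangle .
\]

\begin{proposition}\label{prop:formula}
If $n>\max(d,15)$, then
\[
\cH_n(Z)=\Lambda_n(Z)+\|Z\|^2\log n-\frac n{\varphi(n)}\sum_{v\mid\infty}n_vI(e_n\sigma_Z)+O\big(d\|Z\|^2\log\log n\big).
\]
\end{proposition}
\begin{proof}
Write $\frac n{\varphi(n)}e_n=\sum_\zeta\gamma(\zeta)\zeta$. By the formula for Ramanujan sums, if $\zeta$ has order $q$, then $\gamma(\zeta)$ is the M\"obius function of $q$ divided by $\varphi(q)$. By \eqref{eq:laplace} and Lemma~\ref{lem:decomp},
\[
\cH_n(Z)=\sum_vn_v\sum_{i<j}c_{ij}\sum_\zeta\gamma(\zeta)\Big(g_{P_i}(\zeta P_j)+I(\sigma_{P_i},\zeta\sigma_{P_j})+\tfrac1d\,b(\zeta)\Big).
\]
We treat the three terms in turn. Put $s(n)=\sum_{p\mid n}\frac{\log p}{p-1}\ll\log\log n$.

In the first term, $\zeta=1$ contributes $\Lambda_n(Z)$. If $\zeta\neq1$ and $\gamma(\zeta)g(\zeta)\neq0$, then $v$ lies above a prime $p\mid n$ and $\zeta$ has order $p$. There are $p-1$ such $\zeta$. Each has $\gamma(\zeta)=-\frac1{p-1}$ and $0\leq g_{P_i}(\zeta P_j)\leq g(\zeta)=\frac{\log p}{p-1}$. Together they contribute $O(d\|Z\|^2s(n))$.

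By \eqref{eq:laplace}, the second term contributes $-\frac n{\varphi(n)}I(e_n\sigma_Z)$ at $v$. If $v$ is finite, then $\sigma_Z$ is supported on the preimage of the Gauss point. This is a $\mu_n$-stable set of at most $d<n$ points, so $e_n\sigma_Z=0$ by \eqref{eq:kill}.

The third term vanishes at finite places. For squarefree $q>1$, the product of $1-\zeta$ over all $\zeta$ of order $q$ is $q$ if $q$ is prime and $1$ otherwise. So at an infinite place the third term contributes $\|Z\|^2(\log(n/r_v)+s(n))$.
\end{proof}

\section{Energy at the infinite places}\label{sec:energy}

In this section $Z$ is a fibral divisor with $\|Z\|=1$, and $n>\max(d,15)$. For $v\mid\infty$, put
\[
S_v(Z)=\sum_\chi I(e_\chi\sigma_Z),
\]
where $\sigma_Z$ is taken on $C_n$ and $\chi$ runs over the characters of $\mu_n$ of order greater than $d$. We shall prove the following estimate.

\begin{proposition}\label{prop:energy}
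With $L=\Lambda_n(Z)+\log n$, we have
\[
\sum_{v\mid\infty}n_vS_v(Z)\ll d^2\log(dL)+d^5L/n .
\]
\end{proposition}

We first work at a single infinite place, and with a single character. Let $\cF\subset\RR/\ZZ$ be the set of fractions with denominator at most $d$, and put
\[
M_v=1+\sum_{j=1}^djI_{j,v}.
\]

\begin{lemma}\label{lem:key}
Suppose that $\chi(e^{2\pi i/n})=e^{2\pi is}$, and that $s$ is at distance $\eta>0$ from $\cF$. Then
\[
nI(e_\chi\sigma_Z)\ll\min(\eta^{-1},M_v).
\]
\end{lemma}
\begin{proof}
Let $f$ be the potential of $e_\chi\sigma_Z$ which is an eigenfunction of $\mu_n$. It is Lipschitz. We pull it back to the infinite cyclic cover
\[
\widetilde C=\{(x,w)\in C_v\times\CC: h(x)=ze^w\}.
\]
For each $m$, the quotient of $\widetilde C$ by $w\mapsto w+2\pi im$ is $C_m$ minus its cusps, with $t=e^{w/m}$. The set $|w|\leq r_v$ maps isomorphically onto the closure of $U$ at every level $m$, and these maps identify the measures $\sigma_Z$ of all levels. Replacing $s$ by $-s$ if necessary, we have
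\[
f(x,w+2\pi i)=e^{2\pi is}f(x,w).
\]

Write $w=\tau+i\theta$, and take gradients with respect to $w$. Let $\Phi(w)^2$ and $\Psi(w)^2$ be the sums of $|f|^2$ and of $|\nabla f|^2$ over the $d$ points above $w$. Both are functions on the cylinder $\CC/2\pi i\ZZ$, and $|\nabla\Phi^2|\leq2\Phi\Psi$. Let $E$ be the integral of $\Psi^2$ over the cylinder. As $e_\chi$ is an orthogonal projection for $I$, we have
\[
I(e_\chi\sigma_Z)=\int f\dd\sigma_Z=\frac{nE}{2\pi}
\]
by \eqref{eq:dirichlet}. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\Big|\int f\dd\sigma_Z\Big|^2\ll\min(\eta^{-1},M_v)\,E .
\end{equation}

For all but finitely many $\tau$, the set $|h/z|=e^\tau$ in $C_v$ is a disjoint union of circles. Each covers its image under $h$ with some degree $j\leq d$. Along a lift of such a circle to $\widetilde C$, we have $f(\theta+2\pi j)=e^{2\pi ijs}f(\theta)$. The Fourier frequencies of $f$ thus lie in $s+\frac1j\ZZ$, so they have absolute value at least $\eta$. Parseval's identity, summed over the circles and integrated over $\tau$, gives
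\begin{equation}\label{eq:gap}
\eta^2\int_{\CC/2\pi i\ZZ}\Phi^2\leq E .
\end{equation}
The function $\tau\mapsto\int_0^{2\pi}\Phi^2\dd\theta$ is therefore integrable, and its total variation is at most $2\int\Phi\Psi\leq2E/\eta$. Hence it is bounded by $2E/\eta$. The trace inequality for the disc $|w|<r_v$ now yields
\[
\int\Phi^2\dd\nu\ll\int_{|w|<r_v}\big(\Phi^2+|\nabla\Phi^2|\big)\ll E/\eta .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:trace} and $\|Z\|=1$, it follows that
\begin{equation}\label{eq:first}
\Big(\int|f|\dd|\sigma_Z|\Big)^2\leq\sum_ik_i\int|f|^2\dd\nu_{P_i}=\int\Phi^2\dd\nu\ll E/\eta .
\end{equation}
This is the first bound in \eqref{eq:goal}.

For the second, write $s=l/j+\eta'$ with $l\in\ZZ$, $1\leq j\leq d$ and $|\eta'|=\eta$. The function $f_1=e^{-i\eta'\theta}f$ is invariant under $w\mapsto w+2\pi ij$. It thus descends to a bounded, locally Lipschitz function on $C_j$ minus its cusps. By \eqref{eq:gap}, its Dirichlet integral is at most
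\[
j\int_{\CC/2\pi i\ZZ}(2\Psi^2+2\eta^2\Phi^2)\leq4jE .
\]
Applying \eqref{eq:dirichlet} on $C_j$, we get $|\int f_1\dd\sigma_Z|^2\ll jI_{j,v}E$. On the support of $\sigma_Z$ we have $|f-f_1|\leq\eta|f|$, so \eqref{eq:first} gives $|\int(f-f_1)\dd\sigma_Z|^2\ll\eta E\le E$. This proves \eqref{eq:goal}.
\end{proof}

We now prove Proposition~\ref{prop:energy}. The characters of order greater than $d$ correspond to the $s\in\frac1n\ZZ/\ZZ$ outside $\cF$. Group them according to a nearest point of $\cF$, of which there are at most $d^2$. Lemma~\ref{lem:key} gives
\[
S_v(Z)\ll\frac{d^2}n\Big(M_v+\sum_{a=1}^n\min(n/a,M_v)\Big)\ll d^2\Big(\log(2M_v)+\frac{M_v}n\Big).
\]
By Lemma~\ref{lem:levels}, we have $\Lambda_j(Z)\leq\Lambda_1(Z)\leq dL$ for all $j$. Lemma~\ref{lem:hodge} for $j=1,\dots,d$ then shows that $\sum_{v\mid\infty}n_vM_v\ll d^3L$. Since $\sum_{v\mid\infty}n_v=1$ and the logarithm is concave, the proposition follows.\qed

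\section{Growth of heights}\label{sec:growth}

\subsection{The growth formula}

\begin{theorem}\label{thm:growth}
There is an effective absolute constant $c$ with the following property. Let $(C,h)$ be defined over $\Qbar$, let $Z$ be a fibral divisor, and let $n\geq n_0(d):=\lceil\exp(cd^3)\rceil$. Then
\begin{align}
\cH_n(Z)&\geq\big(\log n-cd^2(\log\log n)^2\big)\|Z\|^2,\label{eq:sharp}\\
\cH_n(Z)&\geq\tfrac12\big(\Lambda_n(Z)+\|Z\|^2\log n\big).\label{eq:half}
\end{align}
For fixed $C$, $h$ and $Z$, we have $\cH_n(Z)=\|Z\|^2\log n+O_{C,h,Z}\big((\log\log n)^2\big)$.
\end{theorem}
\begin{proof}
All terms are quadratic in $Z$, so we may assume $\|Z\|=1$. Put $L=\Lambda_n(Z)+\log n\geq\log n$. For $c$ large we have $L\geq d$, so $\log(dL)\leq2\log L$. We also have $I(e_n\sigma_Z)\leq S_v(Z)$ and $n/\varphi(n)\ll\log\log n$. Propositions~\ref{prop:formula} and~\ref{prop:energy} therefore give an absolute constant $c_1$ such that
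\[
|\cH_n(Z)-L|\leq R(L),\qquad R(x)=c_1\big(d^2\log x+d^5x/n\big)\log\log n .
\]
Now $d\leq(c^{-1}\log n)^{1/3}$. So if $c$ is large enough, then $R(\log n)\leq\frac12\log n$, and $R'(x)\leq\frac12$ for $x\geq\log n$. Hence $R(L)\leq L/2$, which gives \eqref{eq:half}. Moreover $L-R(L)\geq\log n-R(\log n)$, which gives \eqref{eq:sharp}.

Finally, $0\leq\Lambda_n(Z)\leq\Lambda_1(Z)$ by Lemma~\ref{lem:levels}. So for fixed data $L=\log n+O(1)$, and the last assertion follows.
\end{proof}

\subsection{Relations in a fibre}\label{sec:relations}

We return to an arbitrary algebraically closed field $F$ of characteristic zero.

\begin{theorem}\label{thm:fibre}
Let $n\geq n_0(d)$, and let $\sum k_iP_i$ be a fibre of $y$ on $C_n$ over a point other than $0$ and $\infty$, with distinct $P_i$. For $a_i\in\QQ$, we have $\sum a_i\,e_n[P_i]=0$ if and only if $(a_i)$ is proportional to $(k_i)$.
\end{theorem}
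\begin{proof}
We know that $\sum k_i[P_i]=0$. Subtracting a multiple of this relation, we must show that there is no non-zero relation with $\sum a_i=0$. If $F=\Qbar$, this follows from \eqref{eq:half}.

In general, such a relation says that a multiple of $e_n\sum a_iP_i$ is the divisor of a function. This function and all the other data are defined over a finitely generated $\Qbar$-subalgebra $A$ of $F$. After inverting an element of $A$, the following hold in every fibre over $\operatorname{Spec}A$. The curves $C$, $C_n$ and $C_\ell$, for primes $\ell\mid d$, are smooth and geometrically connected. The function $h$ has degree $d$. The $P_i$ are distinct, are not cusps, and form a fibre of $y$ with multiplicities $k_i$. The relation remains valid.

A function of degree $d$ can be an $\ell$-th power only if $\ell\mid d$, so \textbf{(prim)} holds in every fibre. Any $\Qbar$-point of $\operatorname{Spec}A$ now contradicts the case $F=\Qbar$.
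\end{proof}

\begin{corollary}\label{cor:special}
Let $n\geq n_0(d)$ and $P\in C_n(F)$.
\begin{enumerate}
\item We have $e_n[P]=0$ if and only if $P$ is special.
\item If $P-Q$ is torsion, where $Q$ is special or $Q=\zeta P$ with $\zeta\neq1$, then $P$ is special.
\item If $P$ is not special, and $C$, $h$, $P$ are defined over a field $k\supset\mu_n$, then $J_n(k)$ has rank at least $n-n_0(d)^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from \S\ref{sec:notation} and Theorem~\ref{thm:fibre}. Part (2) follows from (1) and \eqref{eq:kill}. For (3), let $m\mid n$ with $m\geq n_0(d)$. The image of $P$ in $C_m$ is not special. By (1), the module $\QQ[\mu_n]\cdot[P]$ therefore has the simple quotient of dimension $\varphi(m)$ on which $\mu_n$ acts with order $m$. The sum of these dimensions is at least $n-n_0(d)^2$.
\end{proof}

\section{Torsion packets}\label{sec:packets}

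It remains to compare points in different fibres. In this section $(C,h)$ is a fixed pair over $\Qbar$, and implied constants may depend on it.

\begin{theorem}\label{thm:packets}
For all but finitely many $n$, the following holds. If $P\neq Q$ are points of $C_n(\Qbar)$ and $P-Q$ is torsion, then $P$ and $Q$ are special.
\end{theorem}

Let $n\geq n_0(d)$ with $n>d!$, and let $P,Q\in C_n(\Qbar)$ be non-special points with $\pi P\neq\pi Q$. The divisor $Z_P=\pi P-\frac1dh^*(h(\pi P))$ is fibral, and its lift through $P$ has class $[P]$ and measure $\sigma_P$. If $k<d$ is the ramification index of $y$ at $P$, then $\|Z_P\|^2=\frac1k-\frac1d$ lies between $d^{-2}$ and $1$. Define $Z_Q$ in the same way, and put
\[
L=\log n+\Lambda_n(Z_P)+\Lambda_n(Z_Q).
\]
By Lemma~\ref{lem:levels}, $\Lambda_m(Z_P)$ and $\Lambda_m(Z_Q)$ are $O(L)$ for every $m$.

\begin{lemma}\label{lem:collide}
We have $\sum_vn_v\,g_{\pi P}(\pi Q)\ll L$.
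\end{lemma}
\begin{proof}
Put $z=h(\pi Q)/h(\pi P)$. If $z=1$, then the pair $\{\pi P,\pi Q\}$ occurs in $\Lambda_1(Z_P)$ with coefficient $c_{ij}\geq1/d$, and we are done.

Suppose that $z\neq1$. We have $g_{\pi P}(\pi Q)\leq g(z)$. This is at most $\log^+|z-1|^{-1}$ at finite places, and at most $\log^+|z-1|^{-1}+\log2$ at infinite places. So the sum is at most $\Ht(z)+O(1)$, where $\Ht$ is the Weil height. By symmetry, it suffices to prove that $\Ht(h(\pi P))\ll L$.

Fix $m=n_0(d)$. By Corollary~\ref{cor:special}, $C_m$ has positive genus. The function $R\mapsto\langle[R],[R]\rangle$ on $C_m(\Qbar)$ is then a positive multiple of a Weil height for a divisor of positive degree. Hence $\Ht(h(\pi R))\ll\langle[R],[R]\rangle+1$. Take $R$ above $\pi P$. Lemma~\ref{lem:hodge} gives $\langle[R],[R]\rangle\leq\Lambda_m(Z_P)+\log(2m)\ll L$.
\end{proof}

Let $T\subset\mu_n$ be the subgroup of $d!$-th powers, let $N=|T|\geq n/d!$, and put
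\[
\varepsilon=1-\frac1N\sum_{\zeta\in T}\zeta .
\]
This is the sum of the $e_\chi$ with $\chi^{d!}\neq1$. These characters have order greater than $d$, and they include the faithful ones.

\begin{proposition}\label{prop:orth}
We have $\langle\varepsilon[P],\varepsilon[Q]\rangle\leq O(\log L+L/n)$.
\end{proposition}
\begin{proof}
Put $t_0=y(Q)/y(P)$. By Lemma~\ref{lem:decomp}, the pairing equals
\[
\sum_vn_v\Big(-g_P(\varepsilon Q)-u_P(\varepsilon Q)+\frac1d\Big(\frac1N\sum_{\zeta\in T}b(\zeta t_0)-b(t_0)\Big)\Big).
\]
Since $g_P\geq0$, formula \eqref{eq:distribution} gives $-g_P(\varepsilon Q)\leq\frac1Ng_{\pi P}(\pi Q)$. By Lemma~\ref{lem:collide}, the first term contributes at most $O(L/n)$.

Let $v$ be finite. The group $T$ fixes each of the at most $d$ points above the Gauss point, so $\varepsilon\sigma_P=0$. Then $\varepsilon u_P$ is constant, hence zero. Also $b(\zeta t_0)=-\log^+|t_0|$ for every $\zeta$. So the second and third terms vanish.

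Let $v$ be infinite. The support of $\nu$ lies in $|t|\leq2$, so $b(t_0)\geq-\log^+|t_0|-\log3$. On the other hand, $\sum_{\zeta\in T}b(\zeta t_0)=b'(t_0^N)$, where $b'$ is the function $b$ of level $n/N\leq d!$. Since $b'(t)\leq-\log^+|t|+O(1)$, the third term is at most $O(1)$.

For the second term, \eqref{eq:green} gives
\[
u_P(\varepsilon Q)=I(\varepsilon\sigma_P,\varepsilon\sigma_Q)+\int g_Q\dd(\varepsilon\sigma_P).
\]
By \eqref{eq:trace}, we have $|\sigma_P|\leq t^*\nu$. In the coordinate $w=n\log(y/y(Q))$, we also have $0\leq g_Q\leq\log^+|w|^{-1}$. So each $\int g_Q\dd|\zeta\sigma_P|$ is at most $d$ times the mean of $\log^+|w|^{-1}$ over a circle of radius at least $\frac12$, which is $O(1)$. Finally,
\[
|I(\varepsilon\sigma_P,\varepsilon\sigma_Q)|\leq I(\varepsilon\sigma_P)+I(\varepsilon\sigma_Q)\leq S_v(Z_P/\|Z_P\|)+S_v(Z_Q/\|Z_Q\|).
\]
By Proposition~\ref{prop:energy}, the weighted sum of this over $v\mid\infty$ is $O(\log L+L/n)$.
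\end{proof}

We now prove Theorem~\ref{thm:packets}. Suppose that $P\neq Q$ and $[P]=[Q]$, and that one of the two points is not special. By Corollary~\ref{cor:special}(2), neither is special and $\pi P\neq\pi Q$. By \eqref{eq:half},
\[
\langle\varepsilon[P],\varepsilon[Q]\rangle=\langle\varepsilon[P],\varepsilon[P]\rangle\geq\frac{\varphi(n)}n\cH_n(Z_P)\gg\frac{\log n+\Lambda_n(Z_P)}{\log\log n},
\]
and the same holds with $Q$ in place of $P$. Proposition~\ref{prop:orth} then gives
\[
L\ll(\log L+L/n)\log\log n .
\]
Since $L\geq\log n$, this is impossible for large $n$.\qed

\begin{remark}
The packets among the special points are determined at a bounded level. The totally ramified points all have class zero, so they lie in one packet. Each cusp is fixed by $T$. Hence two cusps have the same class, or a cusp has class zero, if and only if the same holds for their images in $C_n/T=C_{\gcd(n,d!)}$.
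\end{remark}

\section{Hypotheses and examples}

The table records the range of each result.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Result}&\textbf{Ground field}&\textbf{Range of $n$}\\
\hline\hline
Theorem~\ref{thm:growth}&$\Qbar$&$n\geq n_0(d)$\\
\hline
Theorem~\ref{thm:fibre}, Corollary~\ref{cor:special}&characteristic zero&$n\geq n_0(d)$\\
\hline
Theorem~\ref{thm:packets}&$\Qbar$&$n$ large in terms of $(C,h)$\\
\hline
\end{tabular}
\end{center}

Hypothesis \textbf{(prim)} costs nothing: if $h=h_0^e$ and $y^n=h$ is irreducible, then this cover is also defined by $y^n=h_0$. We have not proved that the threshold in Theorem~\ref{thm:packets} depends only on $d$. The dependence on $(C,h)$ enters only through the comparison of heights in Lemma~\ref{lem:collide}.

\begin{example}
Let $f\in\CC[x]$ be squarefree of degree at least $3$, let $C$ be the curve $s^2=f(x)$, and let $h=x$. Then $d=2$ and $C_n$ is the hyperelliptic curve $s^2=f(y^n)$. Suppose that $n$ exceeds the absolute constant $n_0(2)$. Then for every affine point $P=(y,s)$ with $ys\neq0$, the class of $(y,s)-(y,-s)$ has infinite order, even in the new part. There is no condition on the degree or the coefficients of $f$.
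\end{example}

\begin{example}
Let $C=\PP^1$ and let $h\in\CC[x]$ be squarefree of degree $d$, with $n\geq n_0(d)$ prime to $d$. By Corollary~\ref{cor:special}, the packet of $\infty$ consists of $\infty$ and the zeros of $y$, unless $h=\alpha(x-a)^d+\beta$. In that case it also contains the $n$ points with $x=a$. This agrees with Arul's results \cite{arul} for the generic curve and for $y^n=x^d+1$. If $h\in\Qbar[x]$ and $n$ is large, Theorem~\ref{thm:packets} shows that all other packets are single points.
\end{example}

\begin{example}
The threshold must grow with $d$. Let $d\geq3$, $n=d-1$ and $h=(1+x)^{d-1}-x^d$. By the Mason--Stothers theorem, $h$ satisfies \textbf{(prim)}. The point $P=(0,1)$ is not special, because $h'(0)\neq0$. However, $y-1-x$ has divisor $d(P-\infty)$. So $n_0(d)$ cannot be replaced by any number smaller than $d$. We do not know its true order of growth.
\end{example}

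\end{document}
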